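\documentclass[11pt,a4paper,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lc}{{}^{c}\!R}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title{How Wavy is Geometry? Closed Curvature Wave Equations\\ for Generic Affine Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The Riemann tensor of a Levi-Civita connection obeys a wave equation whose source is the Ricci tensor. The extension to torsion and nonmetricity given by Altas and Tekin is not closed: it retains second derivatives of the full curvature outside the d'Alembertian. We derive a closed wave equation for an arbitrary metric-affine geometry in $n\geq4$ dimensions. Its source consists of
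\[
\tfrac14\,n^2(n^2-1)+1
\]
components of the curvature, which is 61 of the 96 in four dimensions. We then classify all sources, linear in the curvature and built from the metric, for which a closed equation exists, and prove that none is smaller than ours. The Ricci contractions do not suffice, even if only torsion or only nonmetricity is allowed. We work out the consequences for Einstein spaces and for Riemannian, Riemann--Cartan and torsion-free geometries.
\end{abstract}

\maketitle
\tableofcontents

\section{INTRODUCTION}

The Bianchi identities of a Levi-Civita connection $D$ imply
\begin{equation}
\Box R_{abcd}=D_c\big(D_aR_{bd}-D_bR_{ad}\big)-D_d\big(D_aR_{bc}-D_bR_{ac}\big)+Riem*Riem, \label{penrose}
\end{equation}
where $*$ stands for a bilinear contraction. This equation is associated with Penrose \cite{Penrose,Ryan}; see \cite{CB} for a textbook derivation and \cite{ES} for its interpretation through de Rham operators. It is useful because it is \emph{closed}. Apart from $\Box$, second derivatives act only on the Ricci tensor. Once that part of the curvature is prescribed, the rest obeys a wave equation.

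Altas and Tekin \cite{AT} repeated the derivation for a connection $\nabla$ with torsion and nonmetricity. Their main equation has the form
\begin{equation}
\Box R_{abcd}+\nabla_c\nabla^eR_{abde}-\nabla_d\nabla^eR_{abce}=\text{terms of lower order in }R. \label{AT}
\end{equation}
As they observe, the two divergences no longer reduce to the Ricci tensor. This changes the character of the equation. For every covector $\xi$, the principal symbol of \eqref{AT} annihilates all tensors $R_{abcd}=\xi_ca_{abd}-\xi_da_{abc}$. Every hypersurface is therefore characteristic, and \eqref{AT} does not single out the light cone. We are left with the question of which part of the curvature must be prescribed for the rest to obey a wave equation.

Partial answers are available. In four dimensions, a metric-compatible connection with self- or anti-self-double-dual curvature solves the Yang--Mills equation, and its curvature then obeys a wave equation. This is the mechanism behind the solutions of Mielke \cite{Mielke} and the pseudoinstantons of Vassiliev \cite{Vassiliev}. Barrientos, Izaurieta, Rodr\'iguez and Valdivia \cite{BIRV} constructed wave operators and Weitzenb\"ock identities for fields on Riemann--Cartan backgrounds. For a single irreducible tensor field, the elliptic first-order systems were classified by Branson \cite{Branson}, and the Weitzenb\"ock formulas are described in \cite{SW}. We borrow the representation-theoretic approach of these last two works. The curvature of a generic connection, however, has eleven irreducible pieces \cite{HMMN}. The Bianchi identity couples them, and some are equivalent and can be mixed in continuous families.

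In this work, we answer the question in every dimension $n\geq4$ and every signature, for all sources that are linear in the curvature and built from the metric. We obtain an explicit closed equation for an arbitrary metric and connection (Theorem 1), necessary and sufficient conditions for a source to give a closed equation (Theorem 2), and the smallest sources (Theorem 3). The source in Theorem 1 is one of the smallest. No field equations are assumed.

\noindent\textbf{Outline of the paper:} Section \ref{conv} sets up the notation, and Section \ref{pieces} splits the curvature into irreducible pieces. Section \ref{crit} defines closure and reduces it to a linear problem in flat space. Section \ref{main} contains the three theorems and their special cases. Appendix A proves the identity behind Theorem 1. Appendix B derives the second-order consequences of the flat Bianchi identity, Appendix C shows that there are no others, and Appendix D uses them to prove Theorem 2.

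\section{CONVENTIONS}\label{conv}

Let $g$ be a metric of any signature in dimension $n\geq4$, with Levi-Civita derivative $D$ and curvature $\lc$. We write a generic connection as $\Gamma^a{}_{bc}={}^c\Gamma^a{}_{bc}+N^a{}_{bc}$, with the derivative index last. The distortion $N$ carries the same information as the torsion and the nonmetricity,
\begin{equation}
T^a{}_{bc}=N^a{}_{bc}-N^a{}_{cb},\qquad Q_{cab}=-N_{abc}-N_{bac}.
\end{equation}
We use tensor-valued forms. Let $\theta^a=dx^a$, and let $\iota_a$ be contraction with the first form index. Then $N^a{}_b=N^a{}_{bc}\theta^c$, and the curvature of $\Gamma$ is $R^a{}_b=\frac12R^a{}_{bcd}\,\theta^c\wedge\theta^d$. All derivatives below are Levi-Civita derivatives:
\begin{equation}
d=\theta^a\wedge D_a,\qquad \delta=\iota^aD_a,\qquad \dv X_{b\cdots}=D^aX_{ab\cdots},\qquad \Box=D^aD_a .
\end{equation}
Thus $\dv$ acts on the first free index and $\delta$ on a form index. We repeatedly use
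\begin{equation}
\{d,\iota_a\}=\{\delta,\theta_a\wedge\}=D_a,\qquad \{d,\theta_a\wedge\}=\{\delta,\iota_a\}=0,\qquad \{\iota_a,\theta_b\wedge\}=g_{ab},
\end{equation}
and $\theta^a\wedge\iota_a=p$ on $p$-forms. In flat space, also $\Box=d\delta+\delta d$. The second Bianchi identity of $\Gamma$ is
\begin{equation}
dR_{ab}=J_{ab}:=R_{ac}\wedge N^c{}_b-N_{ac}\wedge R^c{}_b. \label{bianchi}
\end{equation}
Replacing $\Box R$ by $g^{ab}\nabla_a\nabla_bR$ adds only terms $N*DR$, $DN*R$ and $N*N*R$. It therefore has no effect on closure.

\section{THE IRREDUCIBLE PIECES OF THE CURVATURE}\label{pieces}

Put $W_{ab}=R_{[ab]}$ and $Z_{ab}=R_{(ab)}$. In a normalization convenient for us, the standard decomposition \cite{HMMN} reads
\begin{align}
W_{ab}&=C_{ab}+\iota_bH_a-\iota_aH_b+\iota_b\iota_a\omega+\theta_a\wedge A_b-\theta_b\wedge A_a, \label{W}\\
Z_{ab}&=\hat Z_{ab}+\mu(\iota_bY_a+\iota_aY_b)+\theta_a\wedge B_b+\theta_b\wedge B_a+\tfrac1n\,g_{ab}(h-4\zeta), \label{Z}
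\end{align}
where
\begin{equation}
A_b=\Phi_b+\chi_b+\Lambda\theta_b,\qquad B_b=\Sigma_b+\zeta_b,\qquad \mu=\frac{n+2}{2n}.
\end{equation}
Here $C$ has the algebraic properties of a Weyl tensor, $\omega$ is a four-form, and $\Lambda$ is a scalar. The tensors $\Phi$ and $\Sigma$ are symmetric and trace-free, while $\chi,\zeta,h$ are two-forms. We write $\Phi_b=\Phi_{bc}\theta^c$, $\chi_b=\iota_b\chi$, and so on. The three-forms $H_a,Y_a$ and the two-forms $\hat Z_{ab}$ are annihilated by $\iota^a$ and by $\theta^a\wedge$, and $\hat Z^a{}_a=0$. The contractions are
\begin{align}
\iota^aW_{ab}&=(n-2)A_b+n\Lambda\theta_b, & \theta^a\wedge W_{ab}&=-2H_b-3\iota_b\omega+2\theta_b\wedge\chi, \label{trW}\\
\iota^aZ_{ab}&=nB_b+\tfrac1n\iota_b(h-4\zeta), & \theta^a\wedge Z_{ab}&=4\mu(Y_b-\theta_b\wedge\zeta)+\tfrac1n\theta_b\wedge h, \label{trZ}
\end{align}
together with $Z^a{}_a=h$. Under the full orthogonal group of $g$, the pieces fall into seven inequivalent, absolutely irreducible types:
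\begin{center}
\begin{tabular}{l|ccccccc}
Young diagram & \ $[3,1]$\ & \ $[2,2]$\ & \ $[2,1,1]$\ & \ $[1^4]$\ & \ $[2]$\ & \ $[1,1]$\ & \ $[0]$\\ \hline
pieces & $\hat Z$ & $C$ & $H,Y$ & $\omega$ & $\Phi,\Sigma$ & $\chi,\zeta,h$ & $\Lambda$\\
components of each for $n=4$\ & 30 & 10 & 9 & 1 & 9 & 6 & 1
\end{tabular}
\end{center}

By Schur's lemma, an invariant subspace $S$ of curvature tensors is specified as follows. We say which of $\hat Z,C,\omega,\Lambda$ it contains, writing for example $C\in S$. We also give three subspaces
\begin{equation}
S_H\subset\mathbb R^2,\qquad S_\Phi\subset\mathbb R^2,\qquad S_\chi\subset\mathbb R^3,
\end{equation}
which list the allowed ratios of $(H,Y)$, $(\Phi,\Sigma)$ and $(\chi,\zeta,h)$. We denote lines by angle brackets, so $S_\Phi=\langle1,s\rangle$ means $\Sigma=s\Phi$. We also need the projection and the slice
\begin{equation}
\bar S_\chi=\{(\alpha,\beta):(\alpha,\beta,\gamma)\in S_\chi\text{ for some }\gamma\},\qquad
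S^0_\chi=\{(\alpha,\beta):(\alpha,\beta,0)\in S_\chi\}.
\end{equation}

\section{A CRITERION FOR CLOSURE}\label{crit}

A \emph{source} is a collection $\pi R$ of tensors, linear in $R$ and built algebraically with the metric. Its kernel $S$ is an invariant subspace, and the number of independent components of the source is the codimension of $S$. Choosing an invariant complement, we write $R=R_S+R_\perp$. The tensors $R_\perp$ and $\pi R$ determine each other.

We say that the source \emph{closes} the wave equation, or that $S$ is \emph{wavy}, if the following holds for all metrics and connections. The value of $\Box R$ at a point is determined by the values there of
\begin{equation}
g,\ N,\ \pi R\ \text{ with their first two derivatives, and }\ R\ \text{ with its first derivatives.} \label{data}
\end{equation}
The dependence on these data is arbitrary. All the lower-order terms in \eqref{AT} are of this kind. Third derivatives of $N$ must be excluded, since otherwise one could simply apply $\Box$ to $R=\lc+dN+N\wedge N$.

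\stmt{Lemma 1} \emph{The following are equivalent.}
\begin{enumerate}
\item[(i)] \emph{$S$ is wavy.}
\item[(ii)] \emph{In flat space, every $S$-valued field $F_{ab}$ that is homogeneous quadratic in $x$ and obeys $dF_{ab}=0$ also obeys $\Box F_{ab}=0$.}
\item[(iii)] \emph{There is a linear map $\mathcal B$, built from the metric, such that every geometry satisfies}
\begin{equation}
\Box R_S=\mathcal B\big(DJ-D\,dR_\perp\big)+\lc*R_S. \label{general}
\end{equation}
\end{enumerate}

PROOF: Assume (i), and take $F$ as in (ii). On flat space choose $N_{ab}=\frac14\iota_xF_{ab}$, where $\iota_x=x^c\iota_c$. This is cubic and satisfies $dN=F$, so $R=F+O(x^6)$. At the origin the data \eqref{data} agree with those of $N=0$. Hence $\Box F=0$.

Assume (ii). On quadratic $S$-valued fields, the equivariant map $F\mapsto\Box F$ vanishes on the kernel of $F\mapsto\partial\,dF$. So $\Box F=\mathcal B(\partial\,dF)$ for an equivariant $\mathcal B$, which we extend by zero on an invariant complement of the image. Apply this algebraic identity to $D_{(a}D_{b)}R_S$. That tensor differs from $D_aD_bR_S$ by terms $\lc*R_S$, and $dR_S=J-dR_\perp$. This gives (iii).

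Finally, (iii) implies (i) because $\Box R=\Box R_S+\Box R_\perp$. \hfill$\blacksquare$

\section{CLOSED WAVE EQUATIONS FOR THE RIEMANN TENSOR}\label{main}

We begin with an explicit equation. From the pieces of $W$, form
\begin{equation}
\cG_{ab}:=2(\iota_bH_a+\iota_aH_b)+\theta_a\wedge E_b+\theta_b\wedge E_a+2(n-4)g_{ab}\chi,\qquad
E_b:=\frac{n\chi_b-(n-2)\Phi_b}{n-1}. \label{G}
\end{equation}
As the source we take the scalar $\Lambda$ and the tensor
\begin{equation}
\Xi_{ab}:=\cG_{ab}-Z_{ab}.
\end{equation}
Since $\Xi_{ab}$ is an arbitrary symmetric-valued two-form, the source has $\binom{n+1}2\binom n2+1$ components. The whole curvature is recovered from $W$ and $\Xi$. Define the two-forms
\begin{gather}
U_b:=\iota^aJ_{[ab]},\qquad V_b:=\iota^a\big(d\Xi_{ab}+J_{(ab)}\big), \label{UV}\\
I_b:=U_b+V_b-\tfrac12\iota_b(\theta^a\wedge V_a)-\theta_b\wedge\Big(\frac{\iota^aU_a}{2(n-1)}+n\,d\Lambda\Big). \label{I}
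\end{gather}
The only derivatives of the curvature in $I_b$ are first derivatives of the source.

\stmt{Theorem 1} \emph{Every metric-affine geometry of dimension $n\geq4$ satisfies}
\begin{equation}
\boxed{\begin{aligned}
\Box W_{abcd}={}&D_c(I_d)_{ab}-D_d(I_c)_{ab}+D^e(J_{[ab]})_{ecd}\\
&+[D^e,D_c]W_{abed}-[D^e,D_d]W_{abec}+2(n-2)[D_c,D_d]\chi_{ab}.
\end{aligned}} \label{boxed}
\end{equation}
\emph{The second line is of the form $\lc*W$, so the source $(\Xi,\Lambda)$ closes the wave equation.}

\medskip
PROOF: Taking the divergence of $dW_{ab}=J_{[ab]}$ gives
\[
\Box W_{abcd}=D^e(J_{[ab]})_{ecd}+D^eD_cW_{abed}-D^eD_dW_{abec}.
\]
We commute the derivatives and substitute the identity
\begin{equation}
D^cW_{abcd}=(I_d)_{ab}+2(n-2)D_d\chi_{ab}, \label{key}
\end{equation}
proved in Appendix A. The last term of \eqref{key} is a gradient, so it contributes only a commutator. Closure for the full curvature follows from $R=W+\cG-\Xi$, since $\cG$ is linear in $W$. \hfill$\blacksquare$

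\medskip
We now turn to an arbitrary source.

\stmt{Theorem 2} \emph{Let $n\geq4$. An invariant subspace $S$ is wavy if and only if all of the following hold.}
\begin{enumerate}
\item[(a)] \emph{$\hat Z\notin S$, \ $(0,1)\notin S_\Phi$, \ $(0,0,1)\notin S_\chi$, \ and $S_\Phi\cap\bar S_\chi=0$.}
\item[(b)] \emph{If $\Lambda\in S$, then $S_\Phi=0$. If $C\in S$ or $\omega\in S$, then $(1,0)\notin S_H$.}
\item[(c)] \emph{If $C\in S$ and $S_\Phi=\langle1,s\rangle$, then}
\[
s\neq0,\qquad \bar S_\chi\subset\langle n-2,\,-ns\rangle,\qquad S_H\subset\langle n^2-4,\,-4n(n-1)s\rangle .
\]
\item[(d)] \emph{Either $S_H\cap S^0_\chi=0$, or else $C\notin S$ and, for some $k\neq0$,}
\[
S_H=\langle k,1\rangle,\qquad S_\chi=\langle k,1,0\rangle,\qquad S_\Phi\subset\langle-nk,1\rangle .
\]
\item[(e)] \emph{Suppose $n=4$, $\omega\in S$ and $S_H=\langle k,1\rangle$. If $C\in S$, then $S^0_\chi\subset\langle1,0\rangle$. If $C\notin S$, then $(-4k,1)\notin S^0_\chi$.}
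\end{enumerate}

The proof occupies Appendices B--D. The first condition already shows that the piece $\hat Z$ must be part of every source. Counting dimensions gives the following bound.

\stmt{Theorem 3} \emph{A source that closes the wave equation has at least $\frac14n^2(n^2-1)+1$ components. Equality holds exactly when it is equivalent to}
\begin{equation}
\hat Z,\quad \Lambda,\quad \Sigma-s\Phi,\quad Y+\frac{4n(n-1)s}{n^2-4}\,H,\quad \zeta+\frac{ns}{n-2}\,\chi,\quad h-r\chi, \label{optimal}
\end{equation}
\emph{for constants $s\neq0$ and $r$, with $r\neq0$ if $n=4$.}

\medskip
PROOF: Write $|X|$ for the number of components of a piece $X$. We have $|\Phi|=|\chi|+n-1$. Under exchange of the index pairs of $W$, the pieces $C,\omega,\Phi,\Lambda$ are even and $H,\chi$ are odd. The even part exceeds the odd part by $\binom n2$ dimensions. Hence $|C|+|\omega|-|H|=n(n-3)/2>0$.

By (a), $\dim S_\Phi\leq1$ and $\dim S_\Phi+\dim S_\chi\leq2$. By (b), the types $[0],[2],[1,1]$ then contribute at most $\max(|\Phi|+|\chi|,\,2|\chi|+1)=|\Phi|+|\chi|$ to $\dim S$. Again by (b), the other types contribute at most $\max(|C|+|\omega|+|H|,\,2|H|)=|C|+|\omega|+|H|$. Thus
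\begin{equation}
\dim S\leq|C|+|\omega|+|H|+|\Phi|+|\chi|=\binom n2^2-1 .
\end{equation}
Subtracting this from $n^2\binom n2$ gives the bound.

Equality requires $C,\omega\in S$ and that $S_H,S_\Phi,S_\chi$ be lines. Conditions (a)--(c) then say exactly that $S$ is the kernel of \eqref{optimal} with $s\neq0$. The two lines in (c) would coincide only if $n+2=4(n-1)$, so (d) holds. Condition (e) says that $r\neq0$ when $n=4$. \hfill$\blacksquare$

\medskip
The source of Theorem 1 is \eqref{optimal} with $s=-\frac{n-2}{n-1}$ and $r=\frac{4n}{n-1}+2n(n-4)$. So \eqref{boxed} is optimal in every dimension.

In the special cases below, we require closure only within a restricted class of geometries, and take $S$ inside the space of curvature tensors allowed in that class. Theorem 2 still gives a sufficient condition. It remains necessary provided the obstructing fields $F$ of Lemma 1 can be realized within the class, which we check each time.

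\subsection{Wave equation in Einstein spaces}

The natural analog of \eqref{penrose} would have as its source the three contractions $\iota^aR_{ab}$, $\iota^bR_{ab}$ and $R^a{}_a$. Their kernel contains $\hat Z,C,H,Y,\omega$, so no such equation exists.

The failure can be seen in exact Ricci-flat geometries of the familiar plane-fronted type (compare \cite{Obukhov}). In Minkowski space, let $\ell$ be a constant null covector and $u$ a constant unit spacelike covector orthogonal to it. Let $y$ be a Cartesian coordinate along a spacelike direction orthogonal to both. Take
\begin{equation}
N_{ab}=y^3P_{ab}\,\ell,\qquad\text{with}\quad P_{ab}=\ell_a\ell_b\quad\text{or}\quad P_{ab}=\ell_au_b-\ell_bu_a .
\end{equation}
The first connection is torsion-free and the second is metric compatible. In both cases $N\wedge N=0$ and $R_{ab}=3y^2P_{ab}\,dy\wedge\ell$, and all three contractions vanish identically. On $y=0$ the data \eqref{data} are those of flat space, but $\Box R_{ab}=6P_{ab}\,dy\wedge\ell\neq0$. Hence the Einstein condition does not turn \eqref{AT} into a closed equation, even if only one of torsion and nonmetricity is allowed.

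\subsection{Wave equation in the Riemannian case}

For $N=0$, only $C,\Phi,\Lambda$ survive and $J=0$. Equations \eqref{m} and \eqref{V} of Appendix A give $\dv\Phi=(n-1)d\Lambda$ and
\begin{equation}
I_b=(n-2)\,d\Phi_b-2(n-1)\,\theta_b\wedge d\Lambda=d(R_{bc}\theta^c).
\end{equation}
So \eqref{boxed} reduces to \eqref{penrose}.

The maximal wavy subspaces are $C\oplus\Lambda$ and $\Phi$. The obstructions to $\Phi\oplus\Lambda$ and $\Phi\oplus C$ are the first and third plane waves in \eqref{six} below. Up to constant factors, they are the leading curvatures of the metrics $\eta_{ab}+(\xi\cdot x)^4\eta_{ab}$ and $\eta_{ab}+(\xi\cdot x)^4\gamma_{ab}$.

\subsection{Wave equation in Riemann--Cartan geometry}

For $Q=0$ we have $Z=0$. The distortion in Lemma 1 is then antisymmetric in $ab$, so it stays within the class. Theorem 2 says that $S$ is wavy exactly when it contains none of the six pairs
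\begin{equation}
(\Phi,\Lambda),\quad(\Phi,\chi),\quad(\Phi,C),\quad(H,\chi),\quad(H,\omega),\quad(H,C). \label{pairs}
\end{equation}
In every dimension $n\geq4$ there are therefore four maximal wavy subspaces,
\begin{equation}
C\oplus\omega\oplus\chi\oplus\Lambda,\qquad H\oplus\Phi,\qquad H\oplus\Lambda,\qquad \Phi\oplus\omega .
\end{equation}
For $n=4$, the first two are the eigenspaces of double duality used in \cite{Mielke,Vassiliev}. Their wave equations thus persist in higher dimensions, where the Hodge dual of a two-form is no longer a two-form.

\subsection{Wave equation in torsion-free geometry}

For $T=0$, the first Bianchi identity is $\theta^b\wedge R_{ab}=0$. By \eqref{trW} and \eqref{trZ} it is equivalent to
\begin{equation}
\omega=0,\qquad H=-\frac{n+2}{n}\,Y,\qquad h=2n\chi+2(n+2)\zeta. \label{tf}
\end{equation}
If $F$ obeys these conditions, the cubic two-form $\theta^b\wedge N_{ab}$ built from Lemma 1 is closed. It equals $d(\sigma_{ab}\theta^b)$ for a quartic $\sigma_{ab}$. Then $N_{ab}+d\sigma_{ab}$ is cubic and torsion-free, and its exterior derivative is still $F$. So Theorem 2 applies to this class.

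The count in Theorem 3 now gives $\dim S\leq|C|+|H|+|\Phi|+|\chi|$. For equality, (c) and \eqref{tf} force $s=\frac{n-2}{4(n-1)}$ and determine $r$. The resulting subspace lies in one of the wavy subspaces of Theorem 3, since $r=\frac{3n(n-2)}{2(n-1)}\neq0$. Torsion-free geometry therefore has a unique smallest source,
\begin{equation}
\hat Z,\qquad\Lambda,\qquad\Sigma-\frac{n-2}{4(n-1)}\,\Phi,\qquad\zeta+\frac{n}{4(n-1)}\,\chi .
\end{equation}
In four dimensions it contains 46 of the 80 components of the curvature.

\subsection{Causal propagation}

\noindent\textbf{Corollary.} \emph{Let $g$ be globally hyperbolic and let $\Gamma$ be a smooth connection whose curvature lies everywhere in a wavy subspace $S$. If $R$ vanishes on an open subset of a spacelike Cauchy hypersurface, then it vanishes in the domain of dependence of that subset.}

\medskip
PROOF: Regard $g$ and $N$ as given. Since $R_\perp=0$, equation \eqref{general} is a homogeneous linear normally hyperbolic system for $R$. Let $\nu$ be the unit normal to the hypersurface. On the subset, $J$ and the tangential derivatives of $R$ vanish, so \eqref{bianchi} gives $\nu\wedge D_\nu R=0$. At each of its points, $(\nu\cdot x)^2D_\nu R$ is then a closed $S$-valued quadratic field on the tangent space. Lemma 1(ii) forces $D_\nu R=0$. On a globally hyperbolic manifold, a solution of a homogeneous normally hyperbolic system with zero Cauchy data vanishes \cite[Sec.~3.2]{BGP}. We apply this to the domain of dependence. \hfill$\blacksquare$

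\section{CONCLUSIONS AND FURTHER DISCUSSIONS}

We have replaced the degenerate identity \eqref{AT} by the closed equation \eqref{boxed}, and determined every source for which a closed equation exists. In Riemannian geometry it is enough to prescribe the trace-free Ricci tensor. For a generic connection, more than half of the curvature must be prescribed, and at most $\binom n2^2-1$ components are then governed by a wave equation. The best choices necessarily mix the antisymmetric and symmetric parts of the curvature.

These results are kinematical. A particular theory may make further components propagate through its field equations. Also, as in the Riemannian case, the wave equation is a consequence of the Bianchi identity and not a substitute for it, so its components need not be independent polarizations. We have not treated sources that depend nonlinearly on the curvature or that use an orientation. The latter would allow further mixing in four dimensions, for example between $H$ and $\Phi$.

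\section*{APPENDIX A: THE DIVERGENCE ON THE LAST INDEX PAIR}

No derivatives are commuted in this appendix, so it applies to any metric. By \eqref{bianchi}, the forms \eqref{UV} are $U_b=\iota^adW_{ab}$ and $V_b=\iota^ad\cG_{ab}$. From \eqref{W},
\begin{equation}
\dv W_b=\dv C_b+\iota_b(\dv H+\delta\omega)-\delta H_b+dA_b-\theta_b\wedge\dv A. \label{divW}
\end{equation}
Using $\iota^ad=D^a-d\iota^a$ and \eqref{trW}, we get
\begin{gather}
U_b=\dv C_b+\iota_b(\dv H+\delta\omega)-\delta H_b-(n-3)dA_b-\theta_b\wedge m, \label{U}\\
m:=\dv\Phi+\delta\chi-(n-1)d\Lambda,\qquad \iota^bU_b=-2(n-2)m. \label{m}
\end{gather}
Define the two-form $M_d$ by $(M_d)_{ab}=D^cW_{abcd}$. Exchanging the index pairs of $W$ reverses the signs of $H$ and $\chi$. So $M_b$ is \eqref{divW} with these two signs reversed. Eliminating $\dv C_b$ by \eqref{U} gives
\begin{equation}
M_b=U_b+2\delta H_b-2\iota_b\dv H+(n-2)d\Phi_b+(n-4)d\chi_b+2\theta_b\wedge(m-\dv\Phi). \label{M}
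\end{equation}
The same computation for \eqref{Z} with $\hat Z=0$ gives
\begin{equation}
\iota^adZ_{ab}=\mu(\iota_b\dv Y+\delta Y_b)-(n-1)dB_b+\theta_b\wedge\dv B+\tfrac1n\iota_bd(h-4\zeta). \label{divZ}
\end{equation}
We apply this formula to $\cG$, using $\dv E=\frac n{n-1}m-2\dv\Phi+n\,d\Lambda$:
\begin{align}
V_b={}&2\delta H_b+2\iota_b\dv H+(n-2)d\Phi_b-n\,d\chi_b+2(n-4)\iota_bd\chi\nonumber\\
&+\theta_b\wedge\Big(\frac n{n-1}m-2\dv\Phi+n\,d\Lambda\Big). \label{V}
\end{align}
Since $\theta^b\wedge\delta H_b=\dv H$ and $\theta^b\wedge d\chi_b=-2d\chi$, we have $\theta^b\wedge V_b=8[\dv H+(n-3)d\chi]$. Now subtract \eqref{V} from \eqref{M} and use $d\chi_b=D_b\chi-\iota_bd\chi$:
\begin{equation}
M_b-U_b-V_b=2(n-2)D_b\chi-4\iota_b\big[\dv H+(n-3)d\chi\big]+\theta_b\wedge\Big(\frac{n-2}{n-1}m-n\,d\Lambda\Big).
\end{equation}
With \eqref{m} and \eqref{I}, this is \eqref{key}.

\section*{APPENDIX B: CONSEQUENCES OF THE FLAT BIANCHI IDENTITY}

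From now on the metric is flat, and $F$ is a field with $dF_{ab}=0$ and $\hat Z=0$. We use the same letters for its pieces as for those of $R$.

\subsection*{B.1 First-order equations}

The forms $Z^a{}_a$, $\theta^a\wedge W_{ab}$, $\theta^a\wedge Z_{ab}$ and $\theta^b\wedge\theta^a\wedge W_{ab}=-12\omega$ are closed. Hence $dh=0$, $d\omega=0$, and
\begin{equation}
dH_b+\theta_b\wedge d\chi+\tfrac32\partial_b\omega=0,\qquad dY_b+\theta_b\wedge d\zeta=0. \label{f1}
\end{equation}
Contracting with $\iota^b$ gives
\begin{equation}
\dv H+(n-3)d\chi+\tfrac32\delta\omega=0,\qquad \dv Y+(n-3)d\zeta=0. \label{f2}
\end{equation}
Equations \eqref{m}, \eqref{U} and \eqref{divZ} become
\begin{align}
\dv\Phi+\delta\chi&=(n-1)d\Lambda, \label{f3}\\
\dv C_b+\iota_b(\dv H+\delta\omega)-\delta H_b&=(n-3)dA_b, \label{f4}\\
\mu(\iota_b\dv Y+\delta Y_b)&=(n-1)dB_b-\theta_b\wedge\dv B+\tfrac4n\iota_bd\zeta. \label{f5}
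\end{align}

\subsection*{B.2 The second derivatives}

For a one-form $\alpha$, let $\cE\alpha$ be the trace-free part of $\partial_{(a}\alpha_{b)}$. For two-forms $X_b$, let $\cW X$ be the Weyl part of $\partial_c(X_d)_{ab}-\partial_d(X_c)_{ab}$. It vanishes when $X_b$ is of the form $\iota_b\psi$, $\theta_b\wedge\alpha$ or $\partial_b\chi$, and so also for $d\chi_b$. For three-forms $X_b$, let $[X_b]$ be the part of type $[2,1,1]$. Put
\begin{equation}
p_H=[\partial_b\dv H],\quad q_H=[d\delta H_b],\quad p_C=[d\dv C_b],\quad p_\omega=[\partial_b\delta\omega],\quad p_\chi=[\partial_bd\chi],
\end{equation}
and define $p_Y,q_Y,p_\zeta,p_h$ in the same way. For any three-form $\psi$, we have $[d\iota_b\psi]=[\delta(\theta_b\wedge\psi)]=[\partial_b\psi]$.

We sort the second derivatives of $F$ by type, and call them \emph{entries}. In the table, an operator in front of a list acts on each member.
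\begin{center}\small
\begin{tabular}{c|l|l}
type & entries & free entries\\ \hline
$[0]$ & $\Box\Lambda$;\ $\delta\dv(\Phi,\Sigma)$ & $\delta\dv(\Phi,\Sigma)$\\
$[1^4]$ & $d\delta\omega,\ \delta d\omega$;\ $d\dv(H,Y)$ & $d\dv H$\\
$[1,1]$ & $d\delta(\chi,\zeta,h),\ \delta d(\chi,\zeta,h)$;\ $d\dv(\Phi,\Sigma)$;\ $\delta\dv(H,Y)$ & $d\dv(\Phi,\Sigma),\ \delta\dv(H,Y),\ d\delta h$\\
$[2]$ & $\Box(\Phi,\Sigma),\ \cE\dv(\Phi,\Sigma)$;\ $\cE\delta(\chi,\zeta,h)$;\ $\cE d\Lambda$;\ $\delta\dv C$ & $\cE\dv\Sigma,\ \cE\delta(\chi,\zeta,h),\ \cE d\Lambda,\ \delta\dv C$\\
$[2,2]$ & $\Box C,\ \cW\dv C$;\ $\cW\delta(H,Y)$;\ $\cW d(\Phi,\Sigma)$ & $\cW\delta H,\ \cW d(\Phi,\Sigma)$\\
$[2,1,1]$ & $\Box(H,Y),\ p_H,p_Y,q_H,q_Y$;\ $p_C$;\ $p_\omega$;\ $p_\chi,p_\zeta,p_h$ & $p_C,\ p_\omega,\ p_\chi,\ p_\zeta$
\end{tabular}
\end{center}
By the first fundamental theorem for the orthogonal group \cite{Weyl}, an equivariant map from the second derivatives of a piece to one of these types is a combination of contractions and index permutations, followed by projection. There are zero, one or two contractions, according to the ranks. Running through the possibilities gives the middle column. So the entries span all such maps in every dimension. We do not assume that they are independent.

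\subsection*{B.3 Relations between the entries}

\noindent\emph{Type $[0]$.} Applying $\delta$ to \eqref{f3} gives
\begin{equation}
(n-1)\Box\Lambda=\delta\dv\Phi. \label{r0}
\end{equation}
\emph{Type $[1^4]$.} Applying $d$ to \eqref{f2} and using $d\omega=0$ gives
\begin{equation}
\delta d\omega=0,\qquad\Box\omega=-\tfrac23\,d\dv H,\qquad d\dv Y=0. \label{r4}
\end{equation}
\emph{Type $[1,1]$.} We apply $\delta$ to \eqref{f2}, $d$ to \eqref{f3}, and $\partial^b$ to \eqref{f5}. The last operation gives $2\mu\,\delta\dv Y=(n-2)\,d\dv B+\frac4n\delta d\zeta$. Therefore
\begin{equation}
\begin{gathered}
\delta d(\chi,\zeta,h)=-\tfrac1{n-3}\big(\delta\dv H,\ \delta\dv Y,\ 0\big),\\
d\delta\chi=-d\dv\Phi,\qquad d\delta\zeta=-d\dv\Sigma-\tfrac{n+1}n\,\delta d\zeta.
\end{gathered} \label{r11}
\end{equation}
\emph{Type $[2]$.} We apply $\cE$ to \eqref{f3}. We also apply $\delta$ to \eqref{f4} and \eqref{f5}, and take the symmetric trace-free parts. Those of $\delta dA_b$ and $\delta dB_b$ are $\Box\Phi-\cE(\dv\Phi-\delta\chi+d\Lambda)$ and $\Box\Sigma-\cE(\dv\Sigma-\delta\zeta)$. Hence
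\begin{equation}
\begin{gathered}
\cE\dv\Phi=(n-1)\cE d\Lambda-\cE\delta\chi,\qquad \Box\Phi=\tfrac1{n-3}\,\delta\dv C-2\cE\delta\chi+n\,\cE d\Lambda,\\
(n-1)\Box\Sigma=n\,\cE\dv\Sigma-(n-2)\,\cE\delta\zeta.
\end{gathered} \label{r2}
\end{equation}
\emph{Type $[2,2]$.} Since $\Box W=d\delta W$, we have $\Box C=\cW M$. Applying $\cW$ to \eqref{M}, \eqref{f4} and \eqref{f5} gives
\begin{equation}
\begin{gathered}
\Box C=2\cW\delta H+(n-2)\cW d\Phi,\qquad \cW\dv C=\cW\delta H+(n-3)\cW d\Phi,\\
\mu\,\cW\delta Y=(n-1)\cW d\Sigma.
\end{gathered} \label{r22}
\end{equation}
\emph{Type $[2,1,1]$.} We apply $\delta$ to \eqref{f1}, $\partial_b$ to \eqref{f2}, and $d$ to \eqref{f4} and \eqref{f5}, and project. This gives $p_h=0$ (from $dh=0$) and
\begin{equation}
\begin{aligned}
\Box H-q_H&=-\tfrac32p_\omega-p_\chi, &\quad p_H&=-\tfrac32p_\omega-(n-3)p_\chi, &\quad q_H-p_H&=p_C+p_\omega,\\
\Box Y-q_Y&=-p_\zeta, & p_Y&=-(n-3)p_\zeta, & q_Y+p_Y&=\tfrac8{n+2}\,p_\zeta.
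\end{aligned} \label{r211}
\end{equation}
In particular,
\begin{equation}
\Box H=p_C-2p_\omega-(n-2)p_\chi,\qquad\Box Y=\frac{n(n-2)}{n+2}\,p_\zeta. \label{boxHY}
\end{equation}
These relations express every entry in terms of the free entries in the last column of the table.

\section*{APPENDIX C: COMPLETENESS OF THE RELATIONS}

Let $\mathcal Z$ be the space of closed homogeneous quadratic fields with $\hat Z=0$.

\stmt{Lemma 2} \emph{The free entries of each type are linearly independent as maps on $\mathcal Z$.}

\medskip
The antisymmetric and symmetric parts of $F$ are separately closed, so we may treat them separately. For a non-null covector $\xi$ and constant one-forms $a_{ab}$, we use the closed plane waves
\begin{equation}
F_{ab}=(\xi\cdot x)^2\,\xi\wedge a_{ab}. \label{wave}
\end{equation}
Every nonzero piece of such a wave has nonzero d'Alembertian.

\subsection*{C.1 The antisymmetric part}

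Let $v,\gamma,t,\psi,\rho$ be nonzero trace-free tensors orthogonal to $\xi$, with Young diagrams $[1]$, $[2]$, $[1,1]$, $[1^3]$ and $[2,1]$, where $\rho_{abc}=-\rho_{bac}$. They exist because $n-1\geq3$. Take for $a_{ab}$, in turn,
\begin{equation}
\theta_{[a}\xi_{b]},\qquad\theta_{[a}v_{b]},\qquad\xi_{[a}\gamma_{b]c}\theta^c,\qquad\xi_{[a}t_{b]c}\theta^c,\qquad\psi_{abc}\theta^c,\qquad\rho_{abc}\theta^c. \label{six}
\end{equation}
Under the stabilizer of $\xi$, a Young diagram branches only into diagrams obtained by deleting at most one box from each column. Hence each of these six nonzero waves contains at most the two pieces in the corresponding pair of \eqref{pairs}.

The free entries of $W$ correspond to the same pairs. For each pair $(X,X')$ there is exactly one free entry of the type of $X$ built from $X'$, and one of the type of $X'$ built from $X$. There are no others. For the wave belonging to this pair, all other free entries vanish, and Appendix B expresses $\Box X$ and $\Box X'$ as multiples of these two.

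One of the two pieces, say $X$, is nonzero. Then the entry built from $X'$ is nonzero, so $X'\neq0$, and the entry built from $X$ is nonzero as well. Thus, within each type, every free entry is the only nonzero one on some wave. This proves independence.

\subsection*{C.2 The symmetric part}

Three plane waves have $\hat Z=Y=0$. The wave with $a_{ab}=g_{ab}v$ contains only $h$, and has $d\delta h\neq0$ and $\cE\delta h\neq0$. For $a_{ab}=\theta_aw_b+\theta_bw_a$, the tensor $B_{bc}$ is the trace-free part of $-(\xi\cdot x)^2w_b\xi_c$, and $h=4\zeta$. If $w=\xi$, only $\Sigma$ is present, with $\delta\dv\Sigma\neq0$ and $\cE\dv\Sigma\neq0$. If $w=v$, then $\cE\delta\zeta\neq0$ and $d\dv\Sigma\neq0$. This settles the types $[0]$ and $[2]$.

We need three more solutions, of the form $F_{ab}=d(a_{abc}\theta^c)$ with $a$ cubic. Let $z,y$ be complex vectors with $z\cdot z=z\cdot y=0$. The tensors $z^az^bz^{[c}y^{d]}$ are of type $[3,1]$ and so span that type. Therefore $\hat Z=0$ is equivalent to
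\begin{equation}
\partial_z\,a(z,z,y)=\partial_y\,a(z,z,z)\qquad\text{for all such }z,y. \label{test}
\end{equation}
In each case we read off $\Sigma$ and $\zeta$ from \eqref{trZ}, and we write $x$ also for the one-form $x_c\theta^c$.

\begin{itemize}
\item Let $t\neq0$ be a constant two-form and $w_a=x^pt_{pa}$. Take
\[
a_{abc}=x_ax_bw_c-(x_aw_b+x_bw_a)x_c .
\]
Both sides of \eqref{test} equal $(x\cdot z)^2t(z,y)$. One finds $h=2x\wedge w+2x^2t$ and $\iota^aF_{ab}=\iota_b[(n+1)x\wedge w-x^2t]$. Hence $\Sigma=0$ and $(n-2)\zeta=(n-1)x\wedge w-x^2t$, which gives $\delta d\zeta=-2nt$. By \eqref{r11}, $\delta\dv Y\neq0$. Together with the plane waves, this settles the type $[1,1]$.

\item Let $t\neq0$ be a constant Weyl tensor and $\gamma_{ab}=t_{apbq}x^px^q$. Take
\[
a_{abc}=x_a\gamma_{bc}+x_b\gamma_{ac}-3\gamma_{ab}x_c .
\]
Both sides of \eqref{test} equal $-2(x\cdot z)\,t(z,x,z,y)$. Here $h=0$ and $\iota^aF_{ab}=n\gamma_{bc}\theta^c$, so $\Sigma=\gamma$. Its second derivatives are nonzero and of type $[2,2]$. The only entry of that type built from $\Sigma$ is $\cW d\Sigma$, which is therefore nonzero.

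\item Let $t_{abcd}=(t_a)_{bcd}\neq0$ be constant and of the same type as $H$, and put $\sigma_{cd}=t_{pqcd}x^px^q$. Take
\[
a_{abc}=x_a\sigma_{bc}+x_b\sigma_{ac}+\tfrac12x^2x^q(t_{abqc}+t_{baqc}) .
\]
Both sides of \eqref{test} vanish. Here $h=0$ and $\iota^aF_{ab}=(n+2)\iota_b\sigma$, so $\zeta=\frac n{n-2}\sigma$. Since $d\sigma=4x^qt_q$, we get $p_\zeta=\frac{4n}{n-2}t\neq0$.
\end{itemize}
This completes the proof of Lemma 2. \hfill$\blacksquare$

\subsection*{C.3 Reduction to linear algebra}

Fix a type $\lambda$. A \emph{scalar solution} is an assignment of real numbers to the entries of that type which satisfies their relations in Appendix B. It \emph{respects} $S$ if the entries built from pieces absent from $S$ are zero, and the entries of each operator on $(H,Y)$, $(\Phi,\Sigma)$, $(\chi,\zeta,h)$ lie in $S_H$, $S_\Phi$, $S_\chi$, respectively.

\stmt{Lemma 3} \emph{Suppose $\hat Z\notin S$. Then $S$ is wavy if and only if, for each of the six types, every scalar solution respecting $S$ assigns zero to the d'Alembertian of each piece of that type.}

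\medskip
PROOF: Let $F\in\mathcal Z$ be $S$-valued. Each component of its entries of type $\lambda$ gives a scalar solution respecting $S$. So the stated condition implies $\Box F=0$, and Lemma 1 applies.

Conversely, the entries define an equivariant map on $\mathcal Z$. By Schur's lemma its image is $L\otimes\lambda$, where $L$ is a space of scalar solutions. By Lemma 2, $L$ contains all of them. Given $l\in L$, complete reducibility provides an equivariant family $F_t\in\mathcal Z$, $t\in\lambda$, whose entries are $l\otimes t$.

Suppose $l$ respects $S$, and let $X$ be a linear combination of equivalent pieces that vanishes on $S$. Then all entries of type $\lambda$ built from $X(F_t)$ vanish. The second derivatives of $X(F_t)$ lie in a copy of $\lambda$ or are zero, and the entries span all equivariant maps to $\lambda$. So $X(F_t)=0$, and $F_t$ is $S$-valued. If $l$ assigns a nonzero value to a d'Alembertian, then $\Box F_t\neq0$ for $t\neq0$, and $S$ is not wavy. \hfill$\blacksquare$

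\section*{APPENDIX D: PROOF OF THE CLASSIFICATION}

In \eqref{wave}, take $a_{abc}$ nonzero, totally symmetric, trace-free and orthogonal to $\xi$. All the contractions \eqref{trZ} and $h$ vanish, so this wave consists of $\hat Z$ alone. Hence $\hat Z\notin S$ is necessary. We assume it and apply Lemma 3 to each type in turn. At each step we assume the conditions already shown to be necessary.

\subsection*{D.1 The types $[0]$ and $[1^4]$}

In \eqref{r2}, the scalar solution whose only nonzero free entry is $\cE\dv\Sigma$ involves only $\Sigma$ and has $\Box\Sigma\neq0$. So $(0,1)\notin S_\Phi$ is necessary, and $S_\Phi$ is $0$ or $\langle1,s\rangle$.

By \eqref{r0}, the condition for type $[0]$ is now that $\Lambda\in S$ implies $S_\Phi=0$. By \eqref{r4}, the condition for type $[1^4]$ is that $\omega\in S$ implies $(1,0)\notin S_H$.

\subsection*{D.2 The type $[1,1]$}

Let $u,w\in S_\chi$ be the values of $d\delta(\chi,\zeta,h)$ and $\delta d(\chi,\zeta,h)$. A bar denotes the first two components. The relations \eqref{r11} say that
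\begin{equation}
w=(\bar w,0),\qquad\bar w\in S_H\cap S^0_\chi,\qquad\bar u=\varphi-\tfrac{n+1}n\,(0,w_2)\quad\text{for some }\varphi\in S_\Phi. \label{uw}
\end{equation}
We require $u+w=0$ for all solutions. For $w=0$, this is equivalent to $(0,0,1)\notin S_\chi$ and $S_\Phi\cap\bar S_\chi=0$, which completes (a). If $S_H\cap S^0_\chi=0$, there is no further condition.

Otherwise take $\bar w\neq0$. If $w_2=0$, then $u=0$, $\varphi=0$ is a solution that violates the requirement. So we must have $S_H\cap S^0_\chi=\langle k,1\rangle$ for some $k$, and we take $\bar w=(k,1)$. There are two cases.

If $(0,1)\notin S_\Phi+\bar S_\chi$, then \eqref{uw} has no solution with this $\bar w$, and the requirement holds. This happens exactly when $S_\Phi=0$, $S_\chi=\langle k,1,0\rangle$ and $k\neq0$.

If $(0,1)\in S_\Phi+\bar S_\chi$, there is a unique solution $(u,\varphi)$. It has $u=-w$ exactly when $(-k,1/n)\in S_\Phi$. By (a), this forces $k\neq0$ and $S_\chi=\langle k,1,0\rangle$.

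The remaining condition for this type is therefore
\begin{equation}
S_H\cap S^0_\chi\neq0\ \Longrightarrow\ S_\chi=\langle k,1,0\rangle\ \text{ and }\ S_\Phi\subset\langle-nk,1\rangle\ \text{ for some }k\neq0. \label{exc}
\end{equation}

\subsection*{D.3 The type $[2]$}

If $S_\Phi=0$, there is nothing to check. Let $S_\Phi=\langle1,s\rangle$, so that $\Lambda\notin S$. Let $(\alpha,\beta)\in\bar S_\chi$ be the values of $\cE\delta(\chi,\zeta)$, and $(n-3)c$ the value of $\delta\dv C$. With $\Sigma=s\Phi$, the relations \eqref{r2} become
\begin{equation}
\Box\Phi=c-2\alpha,\qquad(n-1)s\,\Box\Phi=-ns\alpha-(n-2)\beta .
\end{equation}
If $C\notin S$, then $c=0$ and $\beta=s\alpha$. By (a), $\alpha=0$, and so $\Box\Phi=0$.

If $C\in S$, then $c$ is arbitrary. All solutions have $\Box\Phi=0$ exactly when $s\neq0$ and $ns\alpha+(n-2)\beta=0$ on $\bar S_\chi$. These are the first two conditions in (c).

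\subsection*{D.4 The type $[2,2]$}

We may assume $C\in S$. Let $y\in S_H$ and $\varphi\in S_\Phi$ be the values of $\cW\delta(H,Y)$ and $\cW d(\Phi,\Sigma)$. By \eqref{r22}, we require
\begin{equation}
\mu y_2=(n-1)\varphi_2\ \Longrightarrow\ 2y_1+(n-2)\varphi_1=0 .
\end{equation}
Taking $\varphi=0$ shows that $(1,0)\notin S_H$, which completes (b). We also have $(1,0)\notin S_\Phi$ from D.3. So the requirement holds if $S_H$ or $S_\Phi$ is zero. For $S_H=\langle k,1\rangle$ and $S_\Phi=\langle1,s\rangle$, it is equivalent to
\begin{equation}
ks=-\frac{(n-2)\mu}{2(n-1)}=-\frac{n^2-4}{4n(n-1)},
\end{equation}
which is the last condition in (c).

\subsection*{D.5 The type $[2,1,1]$}

If $S_H=0$, there is nothing to check. In all other cases, $p_h=0$ means that $(p_\chi,p_\zeta)\in S^0_\chi$.

Suppose first that $(1,0)\in S_H$. Then $p_C=p_\omega=0$ by (b). By \eqref{r211}, the scalar solutions respecting $S$ are given by $(p_\chi,p_\zeta)\in S_H\cap S^0_\chi$. By \eqref{boxHY}, the condition is $S_H\cap S^0_\chi=0$.

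It remains to treat $S_H=\langle k,1\rangle$. Here $\Box H=k\Box Y$, so by \eqref{boxHY} we require that there be no solution with $p_\zeta=1$. Setting each entry of $H$ equal to $k$ times that of $Y$ in \eqref{r211}, with $p_\zeta=1$, gives
\begin{equation}
p_\omega=\tfrac23(k-p_\chi),\qquad(n-4)(p_\chi-k)=0,\qquad p_C+p_\omega=\frac{2(n-2)(n+1)}{n+2}\,k .
\end{equation}

If $n\geq5$ or $\omega\notin S$, then $p_\omega=0$ and $p_\chi=k$. A solution exists exactly when $(k,1)\in S^0_\chi$ and either $C\in S$ or $k=0$. Excluding this, and combining with \eqref{exc} and the previous case, gives (d).

If $n=4$ and $\omega\in S$, then $p_\omega$ is unrestricted. For $C\in S$, every $(p_\chi,1)\in S^0_\chi$ gives a solution, so the condition is $S^0_\chi\subset\langle1,0\rangle$. For $C\notin S$, we get $p_\omega=\frac{10}3k$ and $p_\chi=-4k$, so the condition is $(-4k,1)\notin S^0_\chi$. This is (e). Together with \eqref{exc}, it again implies (d).

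The six requirements of Lemma 3, together with $\hat Z\notin S$, are therefore equivalent to (a)--(e). This proves Theorem 2. \hfill$\blacksquare$

\end{document}
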